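\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}[Th]{Definition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Fact}[Th]{Fact}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Q}[Th]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}
\title{Zarankiewicz's problem for automata and fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the global Zarankiewicz problem for the monadic second-order theory of $(\N,+1)$. If an $r$-ary relation is interpretable, with parameters, in the standard model of this theory and contains no product of $r$ sets of size $s$, then it has $O((n\log n)^{r-1})$ elements in every product of $r$ sets of size $n$. The bound is attained for every $r\geq 2$. It applies to all automatic and $\omega$-automatic hypergraphs. It is also the exact answer for the expansions of $(\R,<,+)$ by the middle-thirds Cantor set, the Sierpinski carpet or the Menger sponge.
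\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $r\geq 2$ and $E\subseteq V^r$. We call $E$ \textbf{$s$-free} if it contains no product $Y_1\times\dots\times Y_r$ of $s$-element sets, and \textbf{grid-free} if it is $s$-free for some $s$. Set
\[
z_E(n):=\max\{|E\cap(V_1\times\dots\times V_r)| \ : \ V_i\subseteq V,\ |V_i|\leq n\}.
\]
By K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} and Erd\H{o}s \cite{Erdos}, an $s$-free relation satisfies $z_E(n)=O(n^{r-1/s^{r-1}})$. The \emph{global Zarankiewicz problem} for a first-order structure is the following question:
\begin{center}
\emph{How fast can $z_E$ grow when $E$ is grid-free and definable?}
\end{center}
Basit, Chernikov, Starchenko, Tao and Tran \cite[Corollary 5.11]{BCSTT} showed that the bound $O(n^{r-1})$ characterizes the linear structures among the o-minimal ones. Eleftheriou and Papadopoulos \cite{EP} proved the same bound for Presburger arithmetic and for $(\R,<,+,\Z)$, and proposed to carry the problem to further tame expansions of o-minimal structures. Gou, Mirabi, Mittal, Tran and Yang \cite{GMMTY} obtained almost linear bounds in $1$-semi-equational theories. All these structures are NIP.\newline

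\noindent Here we treat the structures whose tameness comes from finite automata. Let $\B$ be the two-sorted structure $(\mathcal P(\N),\N,\in,+1)$. Every automatic or $\omega$-automatic structure is interpretable in $\B$ (see Blumensath and Gr\"adel \cite{BG}). Examples are B\"uchi arithmetic and, by Boigelot, Rassart and Wolper \cite{BRW}, the expansions of $(\R,<,+)$ by many classical fractals. Methods based on VC-dimension are not available for $\B$, since a single definable relation induces every finite $r$-partite hypergraph. To our knowledge nothing better than the general bounds above was known, even for automatic graphs. Throughout, definitions and interpretations may use parameters, and interpretations may use quotients.

\begin{thmA}
Let $r\geq 2$. Every grid-free $r$-ary relation $E$ interpretable in $\B$ satisfies
\[
z_E(n)=O\big((n\log n)^{r-1}\big).
\]
There is a grid-free automatic $r$-ary relation with $z_E(n)=\Theta\big((n\log n)^{r-1}\big)$.
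\end{thmA}

\noindent For $s$-free $E$ the implied constant depends on $s$ and on the interpreting formulas, but not on their parameters. The closest earlier results on automatic structures are qualitative. Khoussainov, Nies, Rubin and Stephan \cite{KNRS} showed that no infinite integral domain is automatic, and Abu Zaid, Gr\"adel, Kaiser and Pakusa \cite{AGKP} extended this to $\omega$-automatic structures. These theorems remove one source of dense grid-free graphs, namely incidences between points and lines. Theorem A removes all of them.\newline

\noindent We turn to fractals. A point of $X\subseteq\R^m$ is \textbf{affine} if $X$ coincides with an affine subspace near that point. Hieronymi and Walsberg \cite{HW} proved that a closed set whose affine points are not dense defines over $(\R,<,+)$ a copy of $\B$ or of the real field. Their theorem supplies the lower bound in our second result.

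\begin{thmB}
Let $r\geq2$, and let $\mathcal R$ be an expansion of $(\R,<,+)$ that defines a nonempty closed set whose affine points are not dense in it. Then
\begin{itemize}
\item[(i)] $\mathcal R$ defines a grid-free $r$-ary relation $E$ with $z_E(n)=\Omega((n\log n)^{r-1})$.
\item[(ii)] If $\mathcal R$ is interpretable in $\B$, then $z_E(n)=O((n\log n)^{r-1})$ for every grid-free $r$-ary relation $E$ interpretable in $\mathcal R$.
\end{itemize}
\end{thmB}

\noindent Both statements apply to $(\R,<,+,X)$ when $X$ is the middle-thirds Cantor set, the Sierpinski carpet or the Menger sponge. So adding one of these sets to $(\R,<,+)$ multiplies the bound of \cite{BCSTT} by a factor of order exactly $(\log n)^{r-1}$.\newline

\noindent The proof of the upper bound has a parallel in \cite{HW}. There a definable set is shown to be somewhere the graph of a function. Baire category freezes finitely many data about the fibres on an open set, and the absence of Cantor sets yields isolated points in the fibres. We show that a finite part of $E$ is covered by $O((\log n)^{r-1})$ graphs of functions. Our frozen data are monadic types, and we apply Baire category in the Cantor space of all ways to splice two infinite words. The absence of grids replaces the absence of Cantor sets: it forbids perturbing all $r$ coordinates of a tuple in disjoint places. The main new step is to name the places where a coordinate can be perturbed, at a cost that does not depend on the length of the words (Lemmas \ref{lem:choice} and \ref{lem:round}).\newline

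\noindent Several other ingredients have a history. Splicing along a partition was used by Gurevich and Shelah \cite{GS} and by Lifsches and Shelah \cite{LS}. Kaiser, Rubin and B\'ar\'any \cite{KRB} applied it to $\omega$-automatic equivalence relations. Light positions come from the heavy path decomposition of Sleator and Tarjan \cite{ST}, and the rounds in Section \ref{section:cover} resemble the moving-knife procedure of Dubins and Spanier \cite{DS}.\newline

\noindent We leave two questions open. The second is suggested by an example in Section~\ref{section:examples}.

\begin{Q}
Does the bound of Theorem A hold for the monadic second-order theory of two successors?
\end{Q}

\begin{Q}
Let $E$ be an infinite grid-free automatic binary relation. Must $z_E(n)$ have order $n$, $n\log n/\log\log n$ or $n\log n$?
\end{Q}

\section{Notation, conventions and background}
\subsection{Notation and conventions}
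Logarithms are to base $2$, and $[r]:=\{1,\dots,r\}$. An \textbf{interval} is a convex subset of $\N$. Given a finite alphabet $\Sigma$, a \textbf{word} is a map $a:\N\to\Sigma$, and $a|t$ is its restriction to $[0,t)$. For words $a,b$ and $U\subseteq\N$, the \textbf{splice} $a[U\leftarrow b]$ agrees with $b$ on $U$ and with $a$ elsewhere. We order $\Sigma$ arbitrarily and order words lexicographically.\newline

\noindent Until the end of Section \ref{section:cover} we fix an $s$-free relation $E\subseteq V^r$ together with an interpretation of $(V,E)$ in $\B$. We may assume $s\geq 2$. A tuple of $d$ subsets of $\N$ is a word over $\Sigma=\{0,1\}^d$. Hence we have a set of words, called \textbf{codes}, and a surjection from this set onto $V$. Write $a\approx b$ if $a$ and $b$ are codes of the same element, and let $\widehat E$ be the set of tuples of codes that represent elements of $E$. Both $\approx$ and $\widehat E$ are defined over $(\N,<)$ by monadic second-order formulas with a finite tuple $P$ of set parameters. Let $q$ bound the quantifier ranks of these formulas.

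\subsection{Background}
Let $J$ be an interval and let $\bar a$ be a tuple of at most $r$ words. The \textbf{type} of $\bar a$ on $J$ is the set of monadic second-order sentences of quantifier rank at most $q$ that hold in the restriction of $(\N,<,P,\bar a)$ to $J$. The type of a tuple determines the types of its entries, and the type of $a$ determines that of $(a,a)$. Types on $\N$ determine membership in $\approx$ and $\widehat E$.

\begin{Fact}[{Shelah \cite[Section 2]{Shelah}}]\label{fact:comp}
The number of types is at most some $N\in\N$ that depends only on $q$, $r$, $\Sigma$ and the length of $P$. If an interval $J$ is partitioned into finitely or infinitely many intervals, and two tuples have the same type on each part, then they have the same type on $J$.
\end{Fact}

\begin{Cor}\label{cor:context}
Let $U$ be a union of pairwise disjoint intervals. Suppose that $a\approx b$, that $a$ and $b$ agree on $U$, and that $c$ has the same type as $a$ on each of these intervals. Then $a[U\leftarrow c]\approx b[U\leftarrow c]$.
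\end{Cor}

\noindent To see this, apply Fact \ref{fact:comp} to the partition of $\N$ into the given intervals and singletons.

\begin{Fact}[{B\"uchi \cite{Buchi}, McNaughton \cite{McN}}]\label{fact:borel}
Every $\B$-definable set of tuples of words is Borel.
\end{Fact}

\noindent This is usually stated without parameters. The general case follows because sections of Borel sets are Borel. The next result is used in Section \ref{section:fractals}.

\begin{Fact}[{Hieronymi and Walsberg \cite[Theorem A]{HW}}]\label{fact:HW}
Suppose that an expansion $\mathcal R$ of $(\R,<,+)$ defines a nonempty closed set whose affine points are not dense in it. Then $\mathcal R$ defines an isomorphic copy of $\B$ or an isomorphic copy of $(\R,<,+,\cdot)$.
\end{Fact}

\section{Splices and Baire category}
\noindent
An element of $V$ may have uncountably many codes, and it may happen that no finite part of a code carries any information about it. In this section we choose convenient codes for finitely many elements of $V$.\newline

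\noindent Let $0=t_0<t_1<\cdots$ be natural numbers. Set $J_h:=[t_h,t_{h+1})$, and $J_S:=\bigcup_{h\in S}J_h$ for $S\subseteq\N$. Two codes are \textbf{similar} if they have the same type on every $J_h$. By Fact \ref{fact:comp}, a splice of similar codes along $J_S$ is a code similar to both. For similar codes $a,b$ write $a\approx_S b$ if
\[
c[J_S\leftarrow a]\approx c[J_S\leftarrow b]
\]
for some code $c$ similar to $a$. By Corollary \ref{cor:context} this then holds for every such $c$.

\begin{Lem}\label{lem:baire}
Let $a,b$ be similar codes. Then $A:=\{S\subseteq\N : a\approx_S b\}$ is meager in the Cantor space $\mathcal P(\N)$, or $[h,\infty)\in A$ for all sufficiently large $h$.
\end{Lem}

\begin{proof}
Let $S,S'\subseteq\N$ be disjoint, and set $a':=a[J_S\leftarrow b]$ and $a'':=a[J_{S\cup S'}\leftarrow b]$. The statements $S\in A$, $S'\in A$ and $S\cup S'\in A$ are equivalent to $a\approx a'$, $a'\approx a''$ and $a\approx a''$, respectively. So any two of them imply the third.\newline

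\noindent The map $S\mapsto a[J_S\leftarrow b]$ is continuous, so $A$ is Borel by Fact \ref{fact:borel}. Suppose $A$ is not meager. Then it is comeager in a nonempty open set. Hence for every sufficiently large $h$ there is $\sigma\subseteq[0,h)$ such that $A$ is comeager in
\[
O:=\{S\subseteq\N : S\cap[0,h)=\sigma\}.
\]
Consider the compact space of all maps $f:[h,\infty)\to\{1,2,3\}$. For each nonempty proper subset $Z$ of $\{1,2,3\}$, the map $f\mapsto\sigma\cup f^{-1}(Z)$ is a continuous open surjection onto $O$. Preimages of comeager sets under such maps are comeager. By the Baire category theorem there is $f$ such that $\sigma\cup f^{-1}(Z)\in A$ for all six sets $Z$.\newline

\noindent Since $\sigma\cup f^{-1}(2)$ and $\sigma\cup f^{-1}(\{1,2\})$ lie in $A$, the first paragraph gives $f^{-1}(1)\in A$. Likewise $f^{-1}(2),f^{-1}(3)\in A$. Two more applications of the first paragraph give $[h,\infty)\in A$.
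\end{proof}

\begin{Prop}\label{prop:codes}
Let $W\subseteq V$ be finite. There are $T\in\N$, a partition of $[T,\infty)$ into finite intervals called \textbf{blocks}, pairwise disjoint unions of blocks $U_1,\dots,U_r$, and a code $\hat x$ for each $x\in W$, with the following properties.
\begin{enumerate}
\item Each $r$-tuple of these codes has the same type on all blocks. The same then holds for single codes, and we call this type the \textbf{block type}.
\item Let $x,y,z\in W$ with $x\neq y$. If $\hat x,\hat y,\hat z$ agree on $[0,T)$ and have the same block type, then $\hat z[U_j\leftarrow\hat x]\not\approx\hat z[U_j\leftarrow\hat y]$ for all $j\in[r]$.
\item The word $\hat x$ is lexicographically least among the codes of $x$ that agree with $\hat x$ on $[T,\infty)$ and have the same type as $\hat x$ on $[0,T)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Pick any code $x^\circ$ for each $x\in W$. By Ramsey's theorem there are $0=t_0<t_1<\cdots$ such that for each $r$-tuple of these codes, the type on $[0,t_h)$ and the type on $J_h$ are both independent of $h\geq1$. Whenever $x^\circ$ and $y^\circ$ are similar, set $A_{xy}:=\{S:x^\circ\approx_S y^\circ\}$. By Lemma \ref{lem:baire} we can fix $h\geq 1$ such that $[h,\infty)$ belongs to every $A_{xy}$ that is not meager.\newline

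\noindent The subsets of $[h,\infty)$ form an open subset of $\mathcal P(\N)$. As $r\geq2$, each map $f\mapsto f^{-1}(j)$ is a continuous open surjection onto this set from the space of all $f:[h,\infty)\to[r]$. So there is a partition $S_1,\dots,S_r$ of $[h,\infty)$ such that no $S_j$ belongs to a meager $A_{xy}$. Set $T:=t_h$ and $U_j:=J_{S_j}$, and take $J_h,J_{h+1},\dots$ as blocks. Let $\hat x$ be the least of the finitely many codes of $x$ that agree with $x^\circ$ on $[T,\infty)$ and have the same type as $x^\circ$ on $[0,T)$. Then (1) and (3) hold.\newline

\noindent Let $x,y,z$ be as in (2). The codes $x^\circ,y^\circ,z^\circ$ have the same type on $[0,T)$ and on $J_h$. By the choice of the $t_i$ they are similar. For $S\subseteq[h,\infty)$, Corollary \ref{cor:context} applied to the interval $[0,T)$ shows that
\[
S\in A_{xy}\quad\text{if and only if}\quad \hat z[J_S\leftarrow\hat x]\approx\hat z[J_S\leftarrow\hat y].
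\]
For $S=[h,\infty)$ the right-hand side reads $\hat x\approx\hat y$, which is false. Thus $A_{xy}$ is meager, and so $S_j\notin A_{xy}$ for all $j$.
\end{proof}

\section{Covering by graphs of functions}\label{section:cover}
\noindent
This section contains the upper bound in Theorem A, in the following more precise form. Let $n\geq2$, let $V_1,\dots,V_r\subseteq V$ have at most $n$ elements each, and set $F:=E\cap(V_1\times\dots\times V_r)$. Set
\[
M:=r\big(1+rsN^2|\Sigma|\log(rn)\big).
\]

\begin{Th}\label{thm:cover}
There is a partition $F=F_1\cup\dots\cup F_r$ such that the projection omitting the $j$-th coordinate has fibres of size at most $2rs^2N^3M^{r-1}$ on $F_j$.
\end{Th}

\noindent Apply Proposition \ref{prop:codes} to $W:=V_1\cup\dots\cup V_r$. We call the elements of $F$ \textbf{edges}. The coordinates of an edge $e$ are written $x_1,\dots,x_r$, and $\hat e:=(\hat x_1,\dots,\hat x_r)$. By a type of $e$ we mean the corresponding type of $\hat e$. A \textbf{$j$-fibre} is a maximal set of edges that agree in all coordinates other than the $j$-th.

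\begin{Def}
Let $e$ be an edge and $j\in[r]$.
\begin{enumerate}
\item An interval $J\subseteq[0,T)$ is \textbf{$j$-flexible} for $e$ if there are $s$ pairwise inequivalent codes that agree with $\hat x_j$ outside $J$, such that substituting any one of them for $\hat x_j$ preserves the type of $\hat e$ on $J$.
\item The edge $e$ is \textbf{$j$-flexible at infinity} if its $j$-fibre contains $s$ edges that have the block type of $e$ and whose $j$-th codes agree with $\hat x_j$ on $[0,T)$.
\end{enumerate}
\end{Def}

\noindent Whether $J$ is $j$-flexible for $e$ depends only on $J$, on $\hat x_j$, and on the restrictions of the other $\hat x_i$ to $J$. The empty interval is never flexible. The next lemma is the only place where we use that $E$ is $s$-free.

\begin{Lem}\label{lem:grid}
Let $e$ be an edge and $K\subseteq[r]$. Suppose $(I_k)_{k\in K}$ are pairwise disjoint intervals and $I_k$ is $k$-flexible for $e$ for each $k\in K$. Then there is $j\in[r]\setminus K$ such that $e$ is not $j$-flexible at infinity. In particular, $K\neq[r]$.
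\end{Lem}

\begin{proof}
Suppose not. For $k\in K$ let $a^k_1,\dots,a^k_s$ witness that $I_k$ is $k$-flexible. For $j\notin K$ let $y_1,\dots,y_s$ be the $j$-th coordinates of edges witnessing $j$-flexibility at infinity, and set $a^j_l:=\hat x_j[U_j\leftarrow\hat y_l]$. These $s$ words are pairwise inequivalent by Proposition \ref{prop:codes}(2).\newline

\noindent Let $l_1,\dots,l_r\in[s]$, and compare $(a^1_{l_1},\dots,a^r_{l_r})$ with $\hat e$. On $I_k$ only the $k$-th entry has been changed, and the type is preserved. On a block contained in $U_j$ with $j\notin K$ only the $j$-th entry has been changed, and the type is the block type of $e$. Everywhere else the two tuples agree. By Fact \ref{fact:comp} all $s^r$ tuples lie in $\widehat E$. This contradicts that $E$ is $s$-free.
\end{proof}

\begin{Lem}\label{lem:few}
Fix $j\in[r]$ and a $j$-fibre $G$.
\begin{enumerate}
\item Let $t\leq u\leq T$. Consider the edges in $G$ with a given value of $\hat x_j|t$ for which $[t,u)$ is not $j$-flexible. On these edges $\hat x_j|u$ takes at most $sN^2$ values.
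\item At most $sN$ edges in $G$ with a given value of $\hat x_j|T$ fail to be $j$-flexible at infinity.
\end{enumerate}
\end{Lem}

\begin{proof}
Statement (2) holds because there are at most $N$ block types. Suppose (1) fails, and set $J:=[t,u)$. By the pigeonhole principle, we find among the edges in question $e_1,\dots,e_s$, with $j$-th coordinates $y_1,\dots,y_s$, such that
\begin{itemize}
\item the $e_l$ have the same type on $J$,
\item the $\hat y_l$ have the same type on $[u,\infty)$,
\item the $\hat y_l$ have pairwise distinct restrictions to $J$.
\end{itemize}
Set $a_l:=\hat y_1[J\leftarrow\hat y_l]$. Substituting $a_l$ for $\hat y_1$ preserves the type of $\hat e_1$ on $J$, so $a_l$ is a code. Since $J$ is not $j$-flexible for $e_1$, we have $a_l\approx a_m$ for some $l\neq m$, say with $a_l$ lexicographically smaller than $a_m$. Corollary \ref{cor:context}, applied to $[u,\infty)$ and $\hat y_m$, gives
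\[
\hat y_m[J\leftarrow\hat y_l]\approx\hat y_m.
\]
The word on the left agrees with $\hat y_m$ on $[T,\infty)$, has the same type on $[0,T)$ by Fact \ref{fact:comp}, and is lexicographically smaller. This contradicts Proposition \ref{prop:codes}(3).
\end{proof}

\noindent So a code can be continued across an interval that is not flexible at bounded cost, provided that we know where the interval ends. We have no bound on $T$, and therefore need a cheap way to name positions.\newline

\noindent For each finite word $w$ of length less than $T$, choose a letter $c$ that maximizes the number of $x\in W$ such that $\hat x$ begins with $wc$. Call $c$ the \textbf{default letter} after $w$. A position $v<T$ is \textbf{light} for $x\in W$ if $\hat x(v)$ is not the default letter after $\hat x|v$. In that case at most half of the $y\in W$ with $\hat y|v=\hat x|v$ satisfy $\hat y(v)=\hat x(v)$. Hence every $x\in W$ has at most $\log(rn)$ light positions.

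\begin{Def}
Let $e$ be an edge and $t\leq T$. For $k\in[r]$, let $b_k=b_k(e,t)$ be the least $u\geq t$ such that $u=T$ or $[t,u)$ is $k$-flexible for $e$. For $i\neq k$ we say that $i$ \textbf{keeps up with $k$} at $(e,t)$ if one of the following holds:
\begin{itemize}
\item[(a)] $x_i$ has no light position in $[t,b_k)$;
\item[(b)] there is $v\in[t,b_i)$, light for some $x_m$ with $m\neq i$, such that $x_i$ has no light position in $(v,b_k)$.
\end{itemize}
\end{Def}

\noindent In (b) we allow $v\geq b_k$, and then the last condition is vacuous.

\begin{Lem}\label{lem:choice}
Let $e$ be an edge, let $t\leq T$, and let $L\subseteq[r]$ be nonempty. Then there is $k\in L$ such that every $i\in L\setminus\{k\}$ keeps up with $k$ at $(e,t)$.
\end{Lem}

\begin{proof}
Choose $l\in L$ with $b_l$ minimal. If none of $x_1,\dots,x_r$ has a light position in $[t,b_l)$, take $k=l$ and use (a). Otherwise let $v$ be the last position in $[t,b_l)$ that is light for one of them, say for $x_m$. Every $i\in L\setminus\{l,m\}$ keeps up with $l$, as witnessed by $v$. So $k=l$ works unless $m\in L\setminus\{l\}$, which we now assume.\newline

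\noindent Suppose some $v'\in(v,b_m)$ is light for some $x_{m'}$ with $m'\neq m$. Then $v'\geq b_l$ by the choice of $v$. Thus $v'$ witnesses that $m$ also keeps up with $l$, and we take $k=l$.\newline

\noindent Suppose there is no such $v'$. Let $i\in L\setminus\{m\}$. Then $v<b_l\leq b_i$, and $x_i$ has no light position in $(v,b_m)$. Thus $v$ witnesses that $i$ keeps up with $m$, and we take $k=m$.
\end{proof}

\begin{Lem}\label{lem:round}
Fix $i\in[r]$, an $i$-fibre $G$, a position $t\leq T$ and a finite word $w$ of length $t$. Let $(e,k)$ range over the pairs such that $e\in G$, $\hat x_i|t=w$, and $i$ keeps up with $k$ at $(e,t)$. Then the pair
\[
\big(b_k(e,t),\ \hat x_i|b_k(e,t)\big)
\]
takes at most $M$ values.
\end{Lem}

\begin{proof}
We attach to $(e,k)$ a finite word $w^*$ of length $T$. If (a) holds, let $w^*$ be the extension of $w$ by default letters. Otherwise pick $v$ as in (b), and let $w^*$ be the extension of $\hat x_i|(v+1)$ by default letters. In both cases $w^*$ agrees with $\hat x_i$ on $[0,b_k(e,t))$.\newline

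\noindent We count the possible $w^*$. Case (a) gives one word. In case (b), the position $v$ is light for one of the coordinates fixed by $G$, so there are at most $r\log(rn)$ choices for $v$. Since $t\leq v<b_i(e,t)$, the interval $[t,v)$ is not $i$-flexible for $e$. By Lemma \ref{lem:few}(1) there are at most $sN^2$ choices for $\hat x_i|v$, and there are $|\Sigma|$ choices for $\hat x_i(v)$. So $(k,w^*)$ takes at most $M$ values.\newline

\noindent It remains to see that $(k,w^*)$ determines $b_k(e,t)$. Suppose $(e,k)$ and $(e',k)$ give the same $w^*$ and $u:=b_k(e,t)<b_k(e',t)$. Then $u<T$, so $[t,u)$ is $k$-flexible for $e$. The edges $e$ and $e'$ differ only in the $i$-th coordinate, and their $i$-th codes agree on $[0,u)$. As $i\neq k$, the interval $[t,u)$ is also $k$-flexible for $e'$. This contradicts $u<b_k(e',t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
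Let $e$ be an edge. Set $u_0:=0$ and $L_0:=[r]$. In round $p\geq1$, apply Lemma \ref{lem:choice} to $e$, $u_{p-1}$ and $L_{p-1}$ to obtain $k_p\in L_{p-1}$, and set
\[
u_p:=b_{k_p}(e,u_{p-1}),\qquad L_p:=L_{p-1}\setminus\{k_p\}.
\]
Stop after the first round $p$ in which $[u_{p-1},u_p)$ is not $k_p$-flexible for $e$. The intervals of different rounds are disjoint, so by Lemma \ref{lem:grid} this happens for some $p\leq r$. By the definition of $b_{k_p}$ we then have $u_p=T$. Lemma \ref{lem:grid} with $K=\{k_1,\dots,k_{p-1}\}$ gives $j\in L_{p-1}$ such that $e$ is not $j$-flexible at infinity. Choose such a $j$ and put $e$ into $F_j$.\newline

\noindent Now fix $j$, a $j$-fibre $G$ and $p\in[r]$. We count the edges in $G\cap F_j$ that stop after round $p$. If $1\leq m\leq p$ and $j\in L_m$, then $j$ keeps up with $k_m$ at $(e,u_{m-1})$. By Lemma \ref{lem:round} and induction on $m$, the pair $(u_m,\hat x_j|u_m)$ takes at most $M^m$ values on those of our edges for which $j\in L_m$.\newline

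\noindent First consider the edges with $j\neq k_p$. For these $j\in L_p$, and so $p\leq r-1$. Since $u_p=T$, there are at most $M^{r-1}$ values of $\hat x_j|T$. Next consider the edges with $j=k_p$. There are at most $M^{p-1}\leq M^{r-1}$ values of $(u_{p-1},\hat x_j|u_{p-1})$, and $[u_{p-1},T)$ is not $j$-flexible. By Lemma \ref{lem:few}(1) there are at most $sN^2M^{r-1}$ values of $\hat x_j|T$.\newline

\noindent By Lemma \ref{lem:few}(2), each value of $\hat x_j|T$ is taken by at most $sN$ edges in $G\cap F_j$. Summing over the two cases and over $p$, we get $|G\cap F_j|\leq 2rs^2N^3M^{r-1}$.
\end{proof}

\section{Lower bounds and Theorems A and B}\label{section:fractals}
\noindent
Let $H_r$ be the set of $r$-tuples $(X_1,\dots,X_r)$ of finite subsets of $\N$ whose symmetric difference $X_1\triangle\cdots\triangle X_r$ has exactly $r-1$ elements. A finite automaton reading the characteristic words of the $X_i$ recognizes $H_r$. So $H_r$ is automatic and definable in $\B$. Note that $H_2$ is the edge relation of the hypercube.

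\begin{Lem}\label{lem:cube}
The relation $H_r$ is $(2^{r-1}+1)$-free, and $z_{H_r}(n)=\Omega((n\log n)^{r-1})$.
\end{Lem}

\begin{proof}
Let $Y_1,\dots,Y_r$ be families of $2^{r-1}+1$ finite sets each. For $i=1,\dots,r$ in turn, use the pigeonhole principle to choose distinct $X_i,X_i'\in Y_i$ with the same trace on $\{c_1,\dots,c_{i-1}\}$, and then choose $c_i\in X_i\triangle X_i'$. The $c_i$ are pairwise distinct. Exchanging $X_i$ for $X_i'$ in a symmetric difference changes the membership of $c_i$ and does not affect $c_1,\dots,c_{i-1}$. By making exchanges in increasing order of $i$, we obtain a tuple in $Y_1\times\dots\times Y_r$ whose symmetric difference contains $c_1,\dots,c_r$. This tuple is not in $H_r$.\newline

\noindent Let $m:=\lfloor\log n\rfloor$, and let each $V_i$ consist of all subsets of $[0,m)$. Then $V_1\times\dots\times V_r$ contains exactly $2^{m(r-1)}\binom{m}{r-1}$ elements of $H_r$.
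\end{proof}

\begin{proof}[Proof of Theorem A]
Theorem \ref{thm:cover} gives
\[
|E\cap(V_1\times\dots\times V_r)|\leq 2rs^2N^3M^{r-1}\sum_{j=1}^r\prod_{i\neq j}|V_i|,
\]
and $M=O(\log n)$. This is the first statement. The second follows from the first and Lemma \ref{lem:cube}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Interpretations compose, so (ii) follows from Theorem A. For (i) we apply Fact \ref{fact:HW}. If $\mathcal R$ defines a copy of $\B$, then it defines a copy of $H_r$, and Lemma \ref{lem:cube} applies.\newline

\noindent Otherwise $\mathcal R$ defines a copy of the real field, and hence of the relation $E$ on $\R^2$ consisting of the tuples $((a,b),(x,y),z_3,\dots,z_r)$ with $y=ax+b$. Two distinct lines share at most one point, so $E$ is $2$-free. The $m^3$ lines with $(a,b)\in[m]\times[m^2]$ and the $2m^3$ points of $[m]\times[2m^2]$ have $m^4$ incidences. Thus $z_E(n)=\Omega(n^{r-2/3})$, which is more than required.
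\end{proof}

\begin{Cor}
Let $X$ be the middle-thirds Cantor set, the Sierpinski carpet or the Menger sponge. Then every grid-free $r$-ary relation $E$ definable in $(\R,<,+,X)$ satisfies $z_E(n)=O((n\log n)^{r-1})$, and some such relation attains this order.
\end{Cor}

\begin{proof}
The set $X$ is closed. It has no affine points, because its nonempty relatively open subsets have non-integer Hausdorff dimension. Order, addition and $X$ are recognized by B\"uchi automata in base $3$, so $(\R,<,+,X)$ is interpretable in $\B$ (see \cite{BRW} and the introduction of \cite{HW}). Now apply Theorem B.
\end{proof}

\section{Weaker hypotheses and intermediate growth}\label{section:examples}
\noindent
The examples in this section show what cannot be improved in Theorem A.

\subsection{Weaker forms of freeness}
It is not enough to forbid products of infinite sets. The order relation on $\N$ contains no such product, yet it has $\binom n2$ elements in $[n]\times[n]$.\newline

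\noindent Nor is it enough that the finite set $E\cap(V_1\times\dots\times V_r)$ be $s$-free. Let $E$ be the automatic relation $X_1\cap\dots\cap X_r\neq\emptyset$ on finite subsets of $\N$. Given a finite $r$-partite hypergraph, assign distinct natural numbers to its vertices and edges. Represent a vertex by the set consisting of its own number and the numbers of the edges through it. Then $E$ induces the given hypergraph on these sets. So under this weaker hypothesis the problem is the unrestricted one of Zarankiewicz.

\subsection{Between $n$ and $n\log n$}
Call a finite word in $(0^*10^*\#)^*$ a \textbf{point}. A \textbf{line} through a point is a word obtained from it by changing one $1$ into a $0$. The points with the letter $\#$ in prescribed positions form a product of finite sets, and the lines through them are the axis-parallel lines of this product. The incidence relation $E$ is automatic and $2$-free.

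\begin{Prop}
This relation satisfies $z_E(n)=\Theta(n\log n/\log\log n)$.
\end{Prop}

\begin{proof}
Let $k$ be maximal with $k^k\leq n$, so that $k=\Theta(\log n/\log\log n)$. The product $[k]^k$ has $k^k$ points, $k^k$ axis-parallel lines and $k^{k+1}$ incidences. Taking $\lfloor n/k^k\rfloor$ disjoint copies gives $z_E(n)\geq kn/2$.\newline

\noindent Let $Y$ be a nonempty set of points, each lying on at least $l$ lines that contain at least $k+1$ points of $Y$. We claim that $|Y|\geq(k+1)^l$. This is clear for $l=0$. For $l>0$ pick one such line, and slice its product by fixing the coordinate in which the line runs. At least $k+1$ slices meet $Y$, and their intersections with $Y$ satisfy the hypothesis for $l-1$. The claim follows by induction.\newline

\noindent Since $(k+1)^{k+1}>n$, the incidence graph of at most $n$ points and $n$ lines has no nonempty subgraph of minimum degree at least $k+1$. Deleting vertices of degree at most $k$ one at a time, we get $z_E(n)\leq 2kn$.
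\end{proof}

\begin{thebibliography}{99}

\bibitem{AGKP} F. Abu Zaid, E. Gr\"adel, \L. Kaiser and W. Pakusa, \emph{Model-theoretic properties of $\omega$-automatic structures}, Theory Comput. Syst. \textbf{55} (2014).

\bibitem{BCSTT} A. Basit, A. Chernikov, S. Starchenko, T. Tao and C.-M. Tran, \emph{Zarankiewicz's problem for semilinear hypergraphs}, Forum Math. Sigma \textbf{9} (2021).

\bibitem{BG} A. Blumensath and E. Gr\"adel, \emph{Finite presentations of infinite structures: automata and interpretations}, Theory Comput. Syst. \textbf{37} (2004).

\bibitem{BRW} B. Boigelot, S. Rassart and P. Wolper, \emph{On the expressiveness of real and integer arithmetic automata}, Proceedings of ICALP 1998.

\bibitem{Buchi} J. R. B\"uchi, \emph{On a decision method in restricted second order arithmetic}, Logic, Methodology and Philosophy of Science, Stanford Univ. Press, 1962.

\bibitem{DS} L. E. Dubins and E. H. Spanier, \emph{How to cut a cake fairly}, Amer. Math. Monthly \textbf{68} (1961).

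\bibitem{EP} P. E. Eleftheriou and A. Papadopoulos, \emph{On the global linear Zarankiewicz problem}, arXiv:2510.03546.

\bibitem{Erdos} P. Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964).

\bibitem{GMMTY} H. Gou, M. Mirabi, M. Mittal, C.-M. Tran and Z. Yang, \emph{Almost-linear Zarankiewicz bounds in $1$-semi-equational theories}, arXiv:2608.25464.

\bibitem{GS} Y. Gurevich and S. Shelah, \emph{On the strength of the interpretation method}, J. Symbolic Logic \textbf{54} (1989), 305--323.

\bibitem{HW} P. Hieronymi and E. Walsberg, \emph{Fractals and the monadic second order theory of one successor}, arXiv preprint, 2019.

\bibitem{KRB} \L. Kaiser, S. Rubin and V. B\'ar\'any, \emph{Cardinality and counting quantifiers on omega-automatic structures}, Proceedings of STACS 2008.

\bibitem{KNRS} B. Khoussainov, A. Nies, S. Rubin and F. Stephan, \emph{Automatic structures: richness and limitations}, Log. Methods Comput. Sci. \textbf{3} (2007).

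\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, \emph{On a problem of K. Zarankiewicz}, Colloq. Math. \textbf{3} (1954).

\bibitem{LS} S. Lifsches and S. Shelah, \emph{Peano arithmetic may not be interpretable in the monadic theory of linear orders}, J. Symbolic Logic \textbf{62} (1997), 848--872.

\bibitem{McN} R. McNaughton, \emph{Testing and generating infinite sequences by a finite automaton}, Information and Control \textbf{9} (1966).

\bibitem{Shelah} S. Shelah, \emph{The monadic theory of order}, Ann. of Math. \textbf{102} (1975).

\bibitem{ST} D. D. Sleator and R. E. Tarjan, \emph{A data structure for dynamic trees}, J. Comput. System Sci. \textbf{26} (1983).

\end{thebibliography}

\end{document}
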